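\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title[Isotropy of involutions by counting pairs]
{Isotropy of orthogonal involutions\\ by counting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


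\begin{document}

\begin{abstract}
We give a short proof of Karpenko's theorem: in characteristic different from $2$, an orthogonal involution is isotropic over all splitting fields of its algebra exactly when it is isotropic over an extension of odd degree. An isotropic submodule is obtained as the sum of two mutually orthogonal ones, and the pair is found by computing one Chern number modulo $4$. Motives, incompressibility, and Steenrod operations are not used.
\end{abstract}

\maketitle

This note contains a new proof of the following theorem of N.~Karpenko \cite[Theorem 1]{K}:

\begin{thm}
\label{main}
Let $\sigma$ be an orthogonal involution on a central simple algebra $A$ over a field $F$ of characteristic $\ne2$. Then the following are equivalent:
\begin{enumerate}
\item
$\sigma_E$ is isotropic for every field extension $E/F$ splitting $A$;
\item
$\sigma_L$ is isotropic for some finite field extension $L/F$ of odd degree.
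\end{enumerate}
\end{thm}

The original proof rests on the theory of upper motives, the incompressibility of generalized Severi-Brauer varieties, and a study of Steenrod operations on orthogonal grassmannians. It also calls on earlier theorems about Witt indices and hyperbolicity of involutions, and on the case of index $2$, due to Parimala, Sridharan, and Suresh \cite{PSS}. Theorem \ref{main} follows as well from its unitary analogue, proved by Karpenko and Zhykhovich \cite{KZ} with similar tools. For index $2$, where $(2)$ implies isotropy over $F$, direct arguments have been found by Qu\'eguiner-Mathieu and Tignol \cite{QT}; see also Nokhodkar \cite{N}. We do not address the question whether $(2)$ implies isotropy over $F$ in general.

None of these results is used below. We need Springer's theorem, the basics of algebras with involution \cite{KMRT}, and the basics of Chern classes \cite{Fulton}. From \cite{K} we borrow the induction on the index by means of the variety $Y$ defined below, as well as the idea that a degree modulo $4$ should settle the matter. The congruence of Lemma \ref{count} is the elementary fact behind the rank computation \cite[Theorem 4.1]{upper} used in \cite{K}. For the antecedents of the parity argument, see Remark \ref{credit}.

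\bigskip
Suppose that $(2)$ holds and that $E$ splits $A$. The $E$-algebra $L\otimes_FE$ has a residue field of odd degree, and $\sigma$ is isotropic over this field. As $\sigma_E$ is adjoint to a quadratic form, Springer's theorem gives $(1)$.

For the converse we assume $(1)$ and induct on $\ind A$, a power of $2$, letting the base field vary. If $A$ is split, $E=F$ is allowed in $(1)$ and there is nothing to prove. So let $\ind A=2k$, where $k\geq1$ is a power of $2$.

Fix an algebraic closure $\bar F$. Let $F'\subset\bar F$ be maximal among the extensions of $F$ all of whose finite subextensions have odd degree. Passing to $F'$ preserves the index and condition $(1)$, and isotropy over $F'$ implies $(2)$. Hence we may and do assume that
\begin{center}
{\em $F$ has no nontrivial finite extensions of odd degree,}
\end{center}
and we have to show that $\sigma$ is isotropic. Such a field is infinite and perfect, and $\Gamma:=\Gal(\bar F/F)$ is a pro-$2$-group.

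We use the following notation. Write $A=\End_D(V)$, where $D$ is a central division algebra of degree $2k$ and $V$ is a right $D$-module. Choose an orthogonal involution $\tau$ on $D$ and a $\tau$-hermitian form $h$ on $V$ with adjoint involution $\sigma$ \cite[\S4.A]{KMRT}. For a field extension $K/F$, isotropy of $\sigma_K$ means that $V_K$ has a nonzero totally isotropic $D_K$-submodule. The {\em reduced dimension} of a $D_K$-module is its $K$-dimension divided by $2k$. Let $Y$ be the variety of right ideals of reduced dimension $k$ in $D$, and let $\cI\subset D\otimes\cO_Y$ be its tautological bundle of ideals. Over $\bar F$, the variety $Y$ becomes the grassmannian of $k$-planes in $\bar F^{2k}$, so that its dimension is
$$
n:=k^2.
$$

\begin{proof}[Sketch of Proof of Theorem \ref{main}]
Induction provides a family of totally isotropic submodules, parametrized by a variety $Z$ of odd degree over $Y$ (Lemma \ref{family}). After a twist by a line bundle, we map $\cI$ to this family by a homomorphism $f$ with only finitely many zeros (Corollary \ref{map}). We then look for pairs $z,z'\in Z$ such that the images of $f_z$ and $f_{z'}$ are orthogonal for $h$, while their sources are orthogonal for an auxiliary form. The auxiliary form is chosen so that $f_z$ and $f_{z'}$ cannot both vanish. These are $2n$ equations on the $2n$-dimensional scheme $Z\times Z$, and the expected number of solutions is $2$ modulo $4$ (Corollary \ref{degree}). So the expected number of {\em unordered} solutions is odd, and one of them is defined over $F$ (Proposition \ref{pair}). The sum of the two images is the submodule we want.
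\end{proof}

The induction hypothesis enters only through the first lemma.

\begin{lemma}
\label{family}
There exist an integral projective $F$-scheme $Z$ of dimension $n$, a morphism $\pi\colon Z\to Y$ of odd degree $m=[F(Z):F(Y)]$, and a subbundle $\cW\subset V\otimes\cO_Z$ of totally isotropic $D$-submodules of reduced dimension $k$.
\end{lemma}

\begin{proof}
It is well known that $\ind D_{F(Y)}=k$; we recall why. The index divides $k$ because $D_{F(Y)}$ has an ideal of reduced dimension $k$. On the other hand, since $\Gamma$ is a pro-$2$-group, a maximal subfield of $D$ contains a quadratic extension $E/F$. Then $\ind D_E=k$, and $D_E=I\oplus J$ for some $I,J\in Y(E)$. The graphs of the $D_E$-linear maps $I\to J$ form an affine space which is open in $Y_E$. So $E(Y)/E$ is purely transcendental, and $D$ still has index $k$ over $E(Y)\supset F(Y)$.

Condition $(1)$ holds over $F(Y)$. By induction, $h$ is isotropic over an odd degree extension $K/F(Y)$. A minimal nonzero totally isotropic submodule of $V_K$ is simple, and so has reduced dimension $\ind D_K=k$. Let $P$ be the projective scheme of totally isotropic submodules of reduced dimension $k$ in $V$. We have found a $K$-point of $Y\times P$ over the generic point of $Y$. Take for $Z$ the closure of its image, and for $\cW$ the pull-back of the tautological bundle of $P$. The degree $m$ is odd because $F(Y)\subset F(Z)\subset K$.
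\end{proof}

The scheme $Z$ may be singular; this will not matter. The following standard dimension count is needed twice.

\begin{lemma}
\label{general}
Suppose that a vector bundle of rank $e$ on $Z$ is generated by an $F$-vector space $S$ of global sections. If $e=n$, some section in $S$ has only finitely many zeros. If $e>n$, some section in $S$ has no zeros.
\end{lemma}

\begin{proof}
The pairs $(z,s)$ with $s(z)=0$ form a vector bundle of rank $\dim S-e$ over $Z$. Its total space has dimension $\dim S+n-e$, so that its fibers over a dense open subset of the affine space $S$ have dimension at most $n-e$ (and are empty if $e>n$). This open subset has a rational point because $F$ is infinite.
\end{proof}

\begin{cor}
\label{map}
There exist a globally generated line bundle $\cL$ on $Z$ which is a fourth tensor power, and a $D$-linear homomorphism
$$
f\colon\pi^*\cI\to\cW\otimes\cL,
$$
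such that $f_z=0$ for only finitely many $z\in Z(\bar F)$.
\end{cor}

\begin{proof}
Over $\bar F$, Morita equivalence turns both $\pi^*\cI$ and $\cW$ into vector bundles of rank $k$. Hence $\cH:=\cHom_D(\pi^*\cI,\cW)$ is a vector bundle of rank $k^2=n$. Embed $Z$ in a projective space and let $\cL=\cO_Z(4j)$, with $j>0$ so large that $\cH\otimes\cL$ is globally generated. Now apply Lemma \ref{general} to $\cH\otimes\cL$.
\end{proof}

Next we introduce the bundle in which the orthogonality conditions take their values. Let $\cB$ be the vector bundle on $Y\times Y$ whose fiber at a pair of ideals $(I,I')$ consists of the sesquilinear pairings, that is, of the bilinear maps
$$
\beta\colon I\times I'\to D\quad\text{with}\quad
\beta(xa,ya')=\tau(a)\beta(x,y)a'\;\text{ for }a,a'\in D
$$
(scalars being extended to the field of definition of the point). The exchange of the factors of $Y\times Y$ lifts to an involution $\beta\mapsto\beta^*$ of $\cB$, where $\beta^*(y,x):=\tau(\beta(x,y))$. Each element $u$ of $\Sym(D,\tau)=\{u\in D\mid\tau(u)=u\}$ defines a section
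$$
\beta_u\colon(x,y)\mapsto\tau(x)uy
$$
of $\cB$, invariant under this involution.

Over $\bar F$ all this is ordinary bilinear algebra. Identify $D_{\bar F}$ with the matrix algebra so that $\tau$ becomes the transposition. Then $I$ and $I'$ consist of the matrices whose columns lie in certain $k$-planes $U$ and $U'$ of $\bar F^{2k}$. A sesquilinear pairing is given by $\beta(x,y)=\big(b(x_i,y_j)\big)_{i,j}$ for a unique bilinear map $b\colon U\times U'\to\bar F$, where $x_i$ and $y_j$ are the columns of $x$ and $y$. Thus
$$
\cB_{\bar F}=\cU^\vee\boxtimes\cU^\vee,
$$
where $\cU$ is the tautological bundle of the grassmannian; in particular, $\cB$ has rank $n$. The involution exchanges the arguments of $b$. The space $\Sym(D,\tau)\otimes\bar F$ is the space of all symmetric bilinear forms on $\bar F^{2k}$, and the value of $\beta_u$ at $(U,U')$ is the restriction of the form $u$ to $U\times U'$.

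\begin{lemma}
\label{count}
$\deg\big(c_n(\cB)^2\big)=\binom{2k}{k}\equiv2\pmod4$.
\end{lemma}

\begin{proof}
We compute over $\bar F$. The zero scheme of $\beta_1$ is the graph of the morphism $U\mapsto U^\perp$. It is smooth of codimension $n$ and therefore represents $c_n(\cB)$. The restriction of $\cB$ to the graph is
$$
\cU^\vee\otimes(\cU^\perp)^\vee\simeq\cU^\vee\otimes(\cO^{2k}/\cU),
$$
the tangent bundle of the grassmannian. Its top Chern class has degree $\binom{2k}{k}$, the Euler characteristic of the grassmannian. Finally, $k$ being a power of $2$, we have $(1+t)^k\equiv1+t^k\pmod2$, whence $(1+t)^{2k}\equiv1+2t^k+t^{2k}\pmod4$.
\end{proof}

Put $X:=Z\times Z$, a projective scheme of pure dimension $2n$. Let $\cB_X$ be the pull-back of $\cB$ along $\pi\times\pi$; the pull-back of $\beta_u$ is still denoted by $\beta_u$. Consider the vector bundle
$$
\cE:=\cB_X\oplus\big(\cB_X\otimes(\cL\boxtimes\cL)\big)
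$$
of rank $2n$ on $X$. The exchange involution $\iota$ of $X$ lifts to $\cE$: it acts by $\beta\mapsto\beta^*$ on $\cB_X$ and by the exchange of the factors on $\cL\boxtimes\cL$.

\begin{cor}
\label{degree}
$\deg\big(c_{2n}(\cE)\cap[X]\big)\equiv2\pmod4$.
\end{cor}

\begin{proof}
The line bundle $\cL\boxtimes\cL$ is a fourth power, so that twisting by it does not change Chern classes modulo $4$. Therefore $c_{2n}(\cE)\equiv c_n(\cB_X)^2\pmod4$. By the projection formula, $c_n(\cB_X)^2\cap[X]$ has degree $m^2\binom{2k}{k}$, and $m$ is odd.
\end{proof}

In order to divide this degree by $2$, we have to stay away from the diagonal.

\begin{lemma}
\label{diagonal}
Some $\iota$-invariant section of $\cE$ has no zeros on the diagonal $Z\subset X$.
\end{lemma}

\begin{proof}
The involution acts on each fiber of $\cE|_Z$. Let $\cE^+\subset\cE|_Z$ be the subbundle of invariants. A geometric fiber of $\cE^+$ consists of the pairs of symmetric bilinear forms on a $k$-plane $U$, the second form having values in the fiber of $\cL^{\otimes2}$. So the rank of $\cE^+$ is $k(k+1)>n$. Consider the invariant sections
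$$
(\beta_u,0)\quad\text{and}\quad\big(0,\beta_u\otimes(l\boxtimes l)\big),
\qquad u\in\Sym(D,\tau),\; l\in H^0(Z,\cL).
$$
Their restrictions to $Z$ generate $\cE^+$, because $\cL$ is globally generated and every symmetric form on $U$ extends to one on $\bar F^{2k}$. By Lemma \ref{general}, some linear combination of them vanishes nowhere on $Z$.
\end{proof}

For the next statement we recall the {\em localized top Chern class} \cite[Proposition 14.1]{Fulton}. Let $T$ be a scheme of finite type and pure dimension $d$ over a field. Any section of a rank $d$ vector bundle $\mathcal F$ on $T$ determines a class in $\CH_0$ of its zero scheme, whatever the dimension of the latter. The image of this class in $\CH_0(T)$ is $c_d(\mathcal F)\cap[T]$, and its formation commutes with \'etale pull-back.

\begin{prop}
\label{pair}
Every $\iota$-invariant section $s$ of $\cE$ has a zero $(z,z')\in X(\bar F)$ such that the set $\{z,z'\}$ is stable under $\Gamma$.
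\end{prop}

\begin{proof}
Let $q\colon X\to X/\iota$ be the finite morphism onto the symmetric square of $Z$, which is a projective scheme. On the complement $X^\circ$ of the diagonal, $q$ is an \'etale double cover $X^\circ\to X^\circ/\iota$.

Take a section $s'$ as in Lemma \ref{diagonal}, and let $\Sigma\subset X\times\Aff^1$ be the zero scheme of
$$
s_t:=(1-t)s+ts'.
$$
The values of $t$ for which $s_t$ has a zero on the diagonal form a closed subset of $\Aff^1$, since $Z$ is projective. This subset does not contain $1$. Hence the generic fiber $\Sigma_\eta$ of $\Sigma\to\Aff^1$, a projective $F(t)$-scheme, is contained in $X^\circ_{F(t)}$.

By descent along the double cover, the bundle $\cE$ and its invariant section $s_t$ on $X^\circ_{F(t)}$ come from a bundle and a section on $(X^\circ/\iota)_{F(t)}$. The zero scheme of the descended section is $\Sigma_\eta/\iota$; let $\zeta\in\CH_0(\Sigma_\eta/\iota)$ be its localized top Chern class. Then $q^*\zeta\in\CH_0(\Sigma_\eta)$ is the localized top Chern class of $s_t$ on $X^\circ_{F(t)}$, and hence also on $X_{F(t)}$. It follows that
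$$
2\deg\zeta=\deg q^*\zeta=\deg\big(c_{2n}(\cE)\cap[X]\big).
$$
By Corollary \ref{degree}, $\deg\zeta$ is odd. So $\Sigma_\eta/\iota$ has a closed point of odd degree over $F(t)$.

The closure of this point in $(X/\iota)\times\Aff^1$ is an integral curve contained in the image of $\Sigma$. It is finite and flat of odd degree over $\Aff^1$. Its fiber over $t=0$ therefore has a point of odd degree, which is rational by our assumption on $F$. The $\bar F$-points of $X$ above this rational point of $X/\iota$ are zeros of $s$, and they form a single $\iota$-orbit $\{(z,z'),(z',z)\}$, stable under $\Gamma$.
\end{proof}

\begin{rem}
\label{credit}
Counting the solutions of a generic system and then specializing is the classical algebraic approach to the Borsuk-Ulam theorem, going back to Behrend and Lang; see \cite[Chapter 4]{Pfister} for this circle of ideas. Halving a characteristic number by means of the exchange involution on a square is familiar from Rost's work on degree formulas.
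\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be as in Corollary \ref{map}. For $z\in Z(\bar F)$, choose a basis of the line $\cL_z$ and let $N_z\subset\cW_z\subset V_{\bar F}$ be the image of $f_z$. It is a totally isotropic submodule, independent of the choice, and $\gamma(N_z)=N_{\gamma(z)}$ for $\gamma\in\Gamma$. The set $R:=\{z\in Z(\bar F)\mid N_z=0\}$ is finite.

For any two $k$-planes $U,U'\subset\bar F^{2k}$, some symmetric bilinear form is nonzero on $U\times U'$. So the elements $u$ for which $\beta_u$ vanishes at a given point of $X(\bar F)$ form a proper subspace of $\Sym(D,\tau)$. Since $F$ is infinite, we can choose $u\in\Sym(D,\tau)$ such that $\beta_u$ vanishes at no point of $R\times R$.

The pairings
$$
(x,y)\mapsto h\big(f_z(x),f_{z'}(y)\big),
\qquad x\in\cI_{\pi(z)},\; y\in\cI_{\pi(z')},
$$
define a section $f^*h$ of $\cB_X\otimes(\cL\boxtimes\cL)$. It is $\iota$-invariant because $h$ is hermitian. Proposition \ref{pair}, applied to $s=(\beta_u,f^*h)$, gives a common zero $(z,z')$ of $\beta_u$ and $f^*h$ such that $\{z,z'\}$ is stable under $\Gamma$ (possibly $z=z'$). Put
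$$
N:=N_z+N_{z'}\subset V_{\bar F}.
$$
Since $\beta_u$ vanishes at $(z,z')$, this point is not in $R\times R$, and so $N\ne0$. Since $f^*h$ vanishes at $(z,z')$, the totally isotropic submodules $N_z$ and $N_{z'}$ are orthogonal, and so $N$ is totally isotropic. Finally, $N$ is stable under $\Gamma$. As $F$ is perfect, $N$ descends to a nonzero totally isotropic $D$-submodule of $V$. Thus $\sigma$ is isotropic.
\end{proof}

\end{document}
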